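# Sharp Sensitivity Analysis for Differential Measurement Error of the Exposure, the Outcome, or Both

Claude

*Autonomous unpublished manuscript*

**Abstract**

VanderWeele and Li bounded the true association between a binary exposure and a binary outcome when one of them is measured with differential error. We find the best possible bounds for every observed table. For outcome error, the false positive ratio acts only as a threshold once the observed risk ratio exceeds both sensitivity parameters. For exposure error, we give the exact lower bound on the true odds ratio in closed form, with no condition on the correct and incorrect classification ratios. We also bound the risk ratio without assuming a rare outcome. Finally, we allow both variables to be mismeasured, with errors that are differential and mutually dependent. For a given product of the three error parameters, the worst case is to concentrate all of the error in one variable, so the same closed form is again the exact bound.

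**Introduction**

Non-differential misclassification of a binary variable attenuates an association (1), but this can fail when the error is even slightly differential (2) or when errors in two variables are dependent (3). VanderWeele and Li (4) showed that dividing an observed ratio by a measure of differential error gives a lower bound on the true ratio. Smith et al. (5) combined these bounds with bounds for confounding and selection, using a rare-outcome approximation in the case of exposure error. Other work gives numerical evidence that differential recall may have little impact (6), qualitative results for differential and dependent errors (7), and bounds under other kinds of restrictions on the error probabilities (8–10).

The results of (4) leave three gaps. The bound for exposure error involves two auxiliary classification ratios, and takes its simple form only if these are not too large. The bounds need not be attainable for the data at hand, a distinction that Sjölander (11) has studied for unmeasured confounding. And only one variable may be mismeasured. We address all three, beginning with the example used in (4).

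**Motivating Example**

Zhong et al. (12) reported an odds ratio of 1.51 (95% CI: 1.03, 2.22) for ante-partum depression, comparing low with high social support during pregnancy. Support was reported when depression was assessed, so depression may have influenced the report.

Suppose that depression multiplies the odds of reporting low support by 1.37, whatever the true support. The simple form of the bound in (4) says that the true odds ratio is at least 1.51/1.37 = 1.10. However, if sensitivity and specificity are both 0.9 among women without depression, the incorrect classification ratio is 1.76. The condition for the simple form then fails, and Theorem 2 of (4) does not exclude the null. We will see that the condition is unnecessary and that the exact bound is considerably larger than 1.10.

**Definitions and Notation**

Let $A$ and $Y$ be a binary exposure and outcome, with measurements $A^*$ and $Y^*$. For a variable measured without error we set $A^*=A$ or $Y^*=Y$. All probabilities are conditional on measured covariates, and a causal reading requires that these control confounding. We assume that the true table and the observed table $n_{ij}=P(A^*=i,Y^*=j)$ have positive cells. Write

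$$p_a=P(Y=1\mid A=a),\qquad q_y=P(A=1\mid Y=y),$$
$$p_i^*=P(Y^*=1\mid A^*=i),\qquad q_j^*=P(A^*=1\mid Y^*=j).$$

The true risk ratio and odds ratio are $\rho=p_1/p_0$ and $\theta$. Their observed counterparts are $\rho^*=p_1^*/p_0^*$ and $\theta^*=n_{11}n_{00}/(n_{10}n_{01})$.

We say that a table $(m_{ij})$ has odds ratio at most $\gamma$ if $m_{11}m_{00}\le\gamma m_{10}m_{01}$, and at least $\gamma$ if the reverse inequality holds. This allows classification probabilities of 0 and 1.

A lower bound is *sharp* for an observed table if it is the infimum over all joint distributions that reproduce that table and satisfy the assumptions. We state lower bounds throughout; upper bounds follow by recoding. All proofs are in the Web Appendix.

**Sharp Sensitivity Analysis for Differential Measurement Error of the Outcome**

Let $s_a=P(Y^*=1\mid Y=1,A=a)$ and $f_a=P(Y^*=1\mid Y=0,A=a)$. Suppose that $s_1\le\alpha s_0$ and $f_1\le\beta f_0$. Theorem 1 of (4) states that $\rho\ge1$ implies $\rho\ge\rho^*/\max(\alpha,\beta)$.

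**Theorem 1.** (a) If $\rho\ge1$, then $\rho^*\le\max(\alpha\rho,\beta)$.

(b) Let $1\le\alpha\le1/p_0^*$ and $\beta\ge1$. Assume that $s_a>f_a$ for $a=0,1$, with no assumption on $\rho$. For every observed table, the sharp lower bound on $\rho$ is

$$\begin{cases}\rho^*/\alpha&\text{if }\max(\alpha,\beta)\le\rho^*,\\ (\rho^*-\beta)/(\alpha-\beta)&\text{if }\beta\le\rho^*<\alpha,\\ 0&\text{if }\rho^*<\beta.\end{cases}$$

The restriction $\alpha\le1/p_0^*$ costs nothing, because $s_0>p_0^*$ forces $s_1/s_0<1/p_0^*$.

Thus, provided the false positive ratio is below the observed risk ratio, a causative effect is at least the observed risk ratio divided by the sensitivity ratio alone. With $\rho^*=2$, $\alpha=1.1$ and $\beta=1.9$, the bound rises from 1.05 to 1.82.

**Sharp Sensitivity Analysis for Differential Measurement Error of the Exposure**

Let $s_y'=P(A^*=1\mid A=1,Y=y)$ and $f_y'=P(A^*=1\mid A=0,Y=y)$. In this section $\alpha,\beta>0$ bound the sensitivity and false positive *odds* ratios:

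$$s_1'(1-s_0')\le\alpha s_0'(1-s_1'),\qquad f_1'(1-f_0')\le\beta f_0'(1-f_1').\tag{E1}$$

Theorem 2 of (4) states that $\theta\ge1$ implies $\theta\ge\theta^*/\max(\alpha,\beta,r_c,r_i)$, where

$$r_c=\frac{s_1'/s_0'}{(1-f_1')/(1-f_0')},\qquad r_i=\frac{f_1'/f_0'}{(1-s_1')/(1-s_0')}.$$

The extra ratios matter in ordinary settings. With equality in (E1), $r_i=\beta\{1+(\alpha-1)s_0'\}/\{1+(\beta-1)f_0'\}$. If $\alpha=\beta>1$, then $r_i$ exceeds $\alpha$ whenever $s_0'>f_0'$, and it approaches $\alpha^2$ as the measurement becomes accurate.

For $u,v\in(0,1)$ and $0<\gamma\le v(1-u)/\{u(1-v)\}$, define

$$\lambda(u,v;\gamma)=\begin{cases}v/u&\text{if }\gamma\le v/u,\\[6pt] \left[\dfrac{\sqrt\gamma+\sqrt{(\gamma-1)\{v(1-u)-\gamma u(1-v)\}}}{1+(\gamma-1)u}\right]^2&\text{otherwise,}\end{cases}$$

and

$$L(u,v;\alpha,\beta)=\lambda(u,v;\beta)\,\lambda(1-v,1-u;\alpha).$$

Write $L=L(q_0^*,q_1^*;\alpha,\beta)$ and $G=\max(1,\alpha,\beta)$.

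**Theorem 2.** Assume (E1).

(a) Assume also that $s_y'>f_y'$ for $y=0,1$. For every observed table, the sharp lower bound on $\theta$ is $L$ if $\max(\alpha,\beta)\le\theta^*$, and 0 otherwise. If $\max(\alpha,\beta)<\theta^*$, the set of possible values of $\theta$ is exactly $[L,\infty)$, and each value occurs with equality in (E1).

(b) If $\theta^*>G$, the assumption $s_y'>f_y'$ may be replaced either by $\theta\ge1$ or by $\mathrm{Cov}(A,A^*)\ge0$. In both cases $\theta\ge L\ge\theta^*/G>1$.

The direction of the effect therefore need not be assumed. It suffices that the measurement is not negatively correlated with what it measures.

Two cases are particularly simple. First, if $\beta\le q_1^*/q_0^*$ and $\alpha\le(1-q_0^*)/(1-q_1^*)$, then $L=\theta^*$. Differential error of this size cannot inflate the odds ratio at all. Second, if $\alpha=\beta=\gamma$ exceeds both of these ratios, then

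$$L=\left(\frac{1+\tau}{1-\tau}\right)^2,\qquad \tau^2=(1-1/\gamma)(\theta^*-\gamma)\,q_0^*(1-q_1^*).$$

As $\gamma$ approaches $\theta^*$, $L-1$ is of order $\sqrt{\theta^*-\gamma}$, whereas $\theta^*/\gamma-1$ is only of order $\theta^*-\gamma$.

When only the observed odds ratio is available, the following form can be used.

**Corollary 1.** Under (E1), $\theta\ge1$ implies $\theta\ge\theta^*/\max(1,\alpha,\beta)$, whatever the values of $r_c$ and $r_i$. For $\theta^*>G$, no larger bound depending only on $\theta^*,\alpha,\beta$ is valid. Nevertheless, $L>\theta^*/G$ for every observed table with $1<G<\theta^*$.

Hence $r_c$ and $r_i$ can be deleted from Theorem 2 of (4) whenever $\max(\alpha,\beta)\ge1$. If $\alpha,\beta<1<\theta^*$, the sharp bound is $\theta^*$, and anything stronger requires further information.

**Corollary 2.** Assume (E1) with $\alpha,\beta\ge1$, and let $\rho^*>G$. If $\theta\ge1$ or $\mathrm{Cov}(A,A^*)\ge0$, then

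$$\rho\ge L\{P(A^*=1),q_1^*;\alpha,\beta\}\ge\rho^*/G.$$

This removes both the rare-outcome approximation and the classification ratios from the misclassification step in Result 2 of (5). Sharp bounds for the risk ratio and other contrasts follow from Theorem 4 in the Appendix.

**Sharp Sensitivity Analysis for Differential and Dependent Error in Both Variables**

Now let both variables be mismeasured. Let $\Gamma_A,\Gamma_Y,\Gamma_D\ge1$, and assume that in every stratum:

- the odds ratio between $A^*$ and $Y$ given $A$ lies in $[1/\Gamma_A,\Gamma_A]$;
- the odds ratio between $Y^*$ and $A$ given $Y$ lies in $[1/\Gamma_Y,\Gamma_Y]$;
- the odds ratio between $A^*$ and $Y^*$ given $(A,Y)$ lies in $[1/\Gamma_D,\Gamma_D]$.

The first two parameters measure differential error. The third measures dependence between the errors, and can be taken to be 1 if they are independent. Call $\Gamma=\Gamma_A\Gamma_Y\Gamma_D$ the *total strength*, and put

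$$L_A(\gamma)=L(q_0^*,q_1^*;\gamma,\gamma),\qquad L_Y(\gamma)=L(p_0^*,p_1^*;\gamma,\gamma).$$

These are the bounds of Theorem 2 when only the exposure, or only the outcome, is mismeasured.

**Theorem 3.** Let $\theta^*>\Gamma$. Suppose either that $\theta\ge1$, or that $\mathrm{Cov}(A,A^*)\ge0$ and $\mathrm{Cov}(Y,Y^*)\ge0$. Then

$$\theta\ge\min\{L_A(\Gamma),L_Y(\Gamma)\}.$$

The minimum is $L_A(\Gamma)$ if $\mathrm{Var}(A^*)\le\mathrm{Var}(Y^*)$, and $L_Y(\Gamma)$ otherwise. For every observed table, the bound is attained by a distribution of total strength $\Gamma$ in which one variable is measured perfectly.

For a given total strength, mismeasuring both variables and making the errors dependent therefore cannot lower the bound below what error in a single variable can achieve. That variable is the one whose observed prevalence is farther from one half.

**Corollary 3.** If $\theta\ge1$, then $\theta\ge\theta^*/(\Gamma_A\Gamma_Y\Gamma_D)$, and for no values of the three parameters can the divisor be reduced. If both covariances are non-negative and $\rho^*>\Gamma$, then also $\rho\ge\rho^*/\Gamma$.

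To explain away an observed odds ratio $\theta^*>1$, one of the three parameters must thus be at least $(\theta^*)^{1/3}$. With independent errors, one of the first two must be at least $(\theta^*)^{1/2}$.

**Example Revisited**

Take $\theta^*=1.51$ and $\alpha=\beta=\gamma$. The sharp bound depends on $q_0^*$, the proportion reporting low support among women without depression in the covariate stratum. The values of $q_0^*$ below are illustrative and are not taken from (12).

| Lower bound on $\theta$ | $\gamma=1.20$ | $\gamma=1.37$ | $\gamma=1.45$ | $\gamma$ at which the bound is 1.1 |
|---|---|---|---|---|
| $\theta^*/\gamma$ | 1.26 | 1.10 | 1.04 | 1.37 |
| Sharp, $q_0^*=0.1$ | 1.43 | 1.27 | 1.17 | 1.49 |
| Sharp, $q_0^*=0.3$ | 1.50 | 1.39 | 1.26 | 1.50 |
| Sharp, $q_0^*=0.5$ | 1.51 | 1.42 | 1.28 | 1.50 |

No entry requires an assumption on $r_c$ or $r_i$. Differential error of strength 1.51 is needed to explain away the estimate, and almost as much is needed to reduce it to 1.1.

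If depression is also mismeasured, the three parameters must have a product of at least 1.51 to explain away the estimate, so one of them must be at least 1.147. As noted in (4), a strength of only 1.03 suffices to move the lower confidence limit to 1.

**Discussion**

The threshold proposed in (4) for explaining away an association holds without conditions on the classification ratios. It also holds for simultaneous and dependent errors, when applied to the total strength. Below that threshold, dividing the observed odds ratio by the strength of the error can be very conservative. The reason is that differential error has much influence only when there is appreciable misclassification, and appreciable misclassification also attenuates the association. The function $L$ gives the exact balance, and so quantifies the resistance to differential recall observed by Drews and Greenland (6).

There are limitations. Theorem 3 is sharp for a given table and a given total strength. If both the table and the three separate parameters are fixed, its bound is valid but need not be sharp, and we do not have a closed form for that problem. The results also concern binary variables and population probabilities. For inference, $L$ is non-decreasing in $q_1^*$ and non-increasing in $q_0^*$ by Lemma 2 below, so it can be evaluated at simultaneous confidence limits for these two proportions.

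**Appendix. Sharp Sensitivity Analysis for Other Effect Measures**

Let $g_\gamma(t)=\gamma t/\{1+(\gamma-1)t\}$, the probability whose odds are $\gamma$ times those of $t$. Consider exposure error alone, under (E1), with $\alpha,\beta\ge1$ and $G>1$.

Given a candidate pair $0<q_0<q_1<1$ with odds ratio $\theta$, put $f(s)=(q_0^*-q_0s)/(1-q_0)$. Let $I$ be the interval of $s\in[0,1]$ for which $f(s)\in[0,1]$. Let $s^\circ$ be the point of $I$ nearest to the root of the linear equation

$$1+(\alpha-1)s=\sqrt{\theta\alpha/\beta}\,\{1+(\beta-1)f(s)\}.\tag{E2}$$

**Theorem 4.** The pair $(q_0,q_1)$ is compatible with the observed table and (E1) if and only if

$$q_1^*\le q_1g_\alpha(s^\circ)+(1-q_1)g_\beta\{f(s^\circ)\}.$$

Together with $P(Y=1)$, the pair determines $(p_0,p_1)$ by Bayes' rule. Minimizing the risk ratio, the risk difference, or any other contrast over this explicit planar region gives its sharp lower bound for a causative exposure.

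**Web Appendix. Proofs**

The function $g_\gamma$ is increasing in its argument and in $\gamma$, is strictly concave for $\gamma>1$, and satisfies $g_\gamma\circ g_\eta=g_{\gamma\eta}$. Condition (E1) says that $s_1'\le g_\alpha(s_0')$ and $f_1'\le g_\beta(f_0')$. The first inequality is equivalent to $1-s_0'\le g_\alpha(1-s_1')$.

*Proof of Theorem 1.* We have $p_0^*=s_0p_0+f_0(1-p_0)$ and

$$p_1^*\le\alpha s_0p_1+\beta f_0(1-p_1).\tag{E3}$$

If $p_1\ge p_0$, the right side is at most $\alpha\rho s_0p_0+\beta f_0(1-p_0)\le\max(\alpha\rho,\beta)p_0^*$. This proves (a).

For (b), put $k=f_0/s_0\in[0,1)$. Inequality (E3) rearranges to

$$(1-k)(\alpha p_1-\rho^*p_0)+k\{\alpha p_1+\beta(1-p_1)-\rho^*\}\ge0.$$

If $\max(\alpha,\beta)\le\rho^*$, the second term is non-positive, so $\rho\ge\rho^*/\alpha$. If $\beta\le\rho^*<\alpha$, then either $\rho\ge\rho^*/\alpha$ or $p_1\ge(\rho^*-\beta)/(\alpha-\beta)$. Each implies the stated bound, because $\rho^*/\alpha>(\rho^*-\beta)/(\alpha-\beta)$ and $\rho>p_1$.

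For sharpness, any probabilities with $f_a<p_a^*<s_a$ reproduce the data, with $p_a=(p_a^*-f_a)/(s_a-f_a)$.

- In the first case, take $f_0=f_1=0$, $s_0=1/\alpha$ and $s_1=1$. Then $\rho=\rho^*/\alpha$.
- In the second, take $f_0=p_0^*-\varepsilon$, $f_1=\beta f_0$, $s_0=p_0^*+\varepsilon^2$ and $s_1=\alpha p_0^*$. As $\varepsilon\downarrow0$, $p_0\to1$ and $p_1\to(\rho^*-\beta)/(\alpha-\beta)$.
- In the third, take $s_0=s_1=1$, $f_0=p_1^*/\beta$ and $f_1\uparrow p_1^*$. Then $p_1\to0$ with $p_0$ fixed. ∎

The first lemma combines Jensen's inequality with the classical attenuation argument (1).

**Lemma 1.** Let $Z,X,W$ be binary, and let $\gamma,\eta\ge1$. Suppose the $(Z,W)$ table has positive cells and odds ratio in $[1/\eta,\eta]$. If the odds ratio between $X$ and $W$ is at most $\gamma$ in both strata of $Z$, then their marginal odds ratio is at most $\gamma\eta$.

*Proof.* Put $\pi_{wz}=P(Z=z\mid W=w)$, $t_z=P(X=1\mid Z=z,W=0)$, $x_w=P(X=1\mid W=w)$ and $\bar x=\sum_z\pi_{1z}t_z$. By concavity,

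$$x_1\le\sum_z\pi_{1z}g_\gamma(t_z)\le g_\gamma(\bar x).\tag{E4}$$

Let $k$ be the smaller of the two ratios $\pi_{1z}/\pi_{0z}$. The larger is at most $\eta k$, so $\bar x\le\eta kx_0$ and $1-\bar x\ge k(1-x_0)$. Hence $\bar x\le g_\eta(x_0)$, and $x_1\le g_{\gamma\eta}(x_0)$. ∎

**Lemma 2.** Let $R=v(1-u)/\{u(1-v)\}$ and $0<\gamma\le R$. On $0\le f<u$, the function

$$h(f)=\frac{v-g_\gamma(f)}{u-f}$$

has infimum $\lambda=\lambda(u,v;\gamma)$. If $\gamma<R$, its range is $[\lambda,\infty)$.

*Proof.* Suppose first that $\gamma\le v/u$. The ratio $g_\gamma(f)/f=\gamma/\{1+(\gamma-1)f\}$ is monotone, and is at most $v/u$ both at $f=0$ and at $f=u$. Thus $g_\gamma(f)\le fv/u$, which gives $h(f)\ge v/u=h(0)$.

Suppose next that $v/u<\gamma\le R$. Then $v>u$, so $\gamma>1$. Put

$$U=1+(\gamma-1)u,\qquad V=\gamma-(\gamma-1)v,\qquad t=1+(\gamma-1)f\in[1,U).$$

Then $h=(\gamma/t-V)/(U-t)$, and

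$$D:=\gamma-UV=(\gamma-1)\{v(1-u)-\gamma u(1-v)\}\ge0.$$

The number $\sqrt\lambda=(\sqrt\gamma+\sqrt D)/U$ solves $Uz^2-2\sqrt\gamma\,z+V=0$. Therefore

$$\gamma/t-V-\lambda(U-t)=\left(\sqrt{\gamma/t}-\sqrt{\lambda t}\right)^2\ge0,$$

with equality at $t^*=U/(1+\sqrt{D/\gamma})$. We have $t^*>1$, because

$$(U-1)^2-D/\gamma=U(\gamma-1)(u-v/\gamma)>0.$$

If $\gamma<R$, then $D>0$ and $t^*<U$, so the infimum is attained. If $\gamma=R$, then $h=\gamma/(tU)\to\lambda$ as $t\uparrow U$.

Finally, in either case $\gamma<R$ implies that $h(f)\to\infty$ as $f\uparrow u$. Continuity gives the range. ∎

*Proof of Theorem 2.* (a) Since $q_y^*=q_ys_y'+(1-q_y)f_y'$, we have $f_y'<q_y^*<s_y'$ and the standard correction formula $q_y/(1-q_y)=(q_y^*-f_y')/(s_y'-q_y^*)$. Conversely, any probabilities with $f_y'<q_y^*<s_y'$ reproduce the data through this formula. Hence

$$\theta=\frac{q_1^*-f_1'}{q_0^*-f_0'}\cdot\frac{(1-q_0^*)-(1-s_0')}{(1-q_1^*)-(1-s_1')}.$$

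The two factors involve separate parameters. Let $\max(\alpha,\beta)\le\theta^*$. By (E1), the first factor is at least $h(f_0')$ for $(u,v,\gamma)=(q_0^*,q_1^*,\beta)$. The second is at least $h(1-s_1')$ for $(u,v,\gamma)=(1-q_1^*,1-q_0^*,\alpha)$. In both cases $R=\theta^*$, so Lemma 2 gives $\theta\ge L$.

Conversely, choose any $f_0'\in[0,q_0^*)$ and $s_1'\in(q_1^*,1]$, and define $f_1'$ and $s_0'$ by equality in (E1). Then $f_1'<g_\beta(q_0^*)\le q_1^*$, and likewise $s_0'>q_0^*$. The choice is therefore admissible, and each factor equals the corresponding value of $h$. Lemma 2 gives sharpness and the range.

If $\beta>\theta^*$, take $s_0'=s_1'=1$, $f_0'=g_{1/\beta}(q_1^*)<q_0^*$ and $f_1'\uparrow q_1^*$. Then $\theta\to0$. If $\alpha>\theta^*$, treat the second factor in the same way.

(b) Lemma 1 with $(Z,X,W)=(A,A^*,Y)$ gives

$$\theta^*\le G\max(\theta,1/\theta).\tag{E5}$$

So $\theta$ cannot lie in the non-empty interval $(G/\theta^*,\theta^*/G)$. Since every value in $[L,\infty)$ occurs, $L\ge\theta^*/G>1$.

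If $s_0'\ge f_0'$ and $s_1'\le f_1'$, then $q_1^*\le f_1'\le g_\beta(f_0')\le g_\beta(q_0^*)<q_1^*$, which is impossible. If $s_0'\le f_0'$ and $s_1'\ge f_1'$, then $q_1^*\le s_1'\le g_\alpha(s_0')\le g_\alpha(q_0^*)<q_1^*$, which is also impossible. Thus the two differences $s_y'-f_y'$ are non-zero and have the same sign.

Suppose that both are negative. Recode $A$ as $1-A$, which exchanges $\alpha$ and $\beta$. What we have proved then gives $1/\theta>1$. So $q_1<q_0$, while $q_1^*>q_0^*$, and

$$\mathrm{Cov}(A,A^*)=\mathrm E\{q_Y(1-q_Y)(s_Y'-f_Y')\}+\mathrm{Cov}(q_Y,q_Y^*)<0.$$

Either hypothesis in (b) excludes this case, so (a) applies. ∎

*Proof of Corollary 1.* The bound is (E5), whose proof did not use $\theta^*>G$.

For optimality, fix $\theta^*>G$. If $G=1$, then $L=\theta^*$. If $G=\alpha>1$, let $q_0^*\to0$; the two factors of $L$ tend to $\theta^*$ and $1/\alpha$. If $G=\beta>1$, let $q_1^*\to1$; they tend to $1/\beta$ and $\theta^*$.

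For strictness, apply Lemma 1 to a distribution attaining $L$. It has $s_0'>f_0'$ and $0<q_1<1$, so the second inequality in (E4) is strict when $G>1$. Thus $\theta^*<GL$. ∎

*Proof of Corollary 2.* As in a case-cohort design, replace the group $Y=0$ by the whole population. By Bayes' rule, the true and observed exposure odds ratios become $\rho$ and $\rho^*$.

The sensitivity $\bar s$ in the whole population lies between $s_0'$ and $s_1'$. Since $\alpha\ge1$, we have $s_1'\le g_\alpha\{\min(s_0',s_1')\}\le g_\alpha(\bar s)$. The same argument applies to the false positive probability, so (E1) is preserved.

Since $\theta^*\ge\rho^*>G$, Theorem 2(b) for the original table gives $\theta>1$, and hence $\rho>1$. Now apply Theorem 2(b) to the new table. ∎

Theorem 3 requires a second representation of $L$. For $\gamma\ge1$, $E>1$ and $o>0$, define

$$K_\gamma(t)=\frac{1+\gamma t}{1+t},\qquad W_E(e)=\frac{1-e}{1-e/E},\qquad B_\gamma(o,E)=\max_{0\le e\le1}K_\gamma(eo)W_E(e).$$

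**Lemma 3.** (i) Let $o_1=u/(1-u)$, $o_2=(1-v)/v$ and $R=1/(o_1o_2)>\gamma$. Then

$$R/L(u,v;\gamma,\gamma)=B_\gamma(o_1,R/\gamma)\,B_\gamma(o_2,R/\gamma).$$

(ii) $B_\gamma(o,E)$ is non-decreasing in $o$ and non-increasing in $E$.

(iii) $B_{\gamma_2}(o,E)\,B_{\gamma_1}(\gamma_2o,E)\le B_{\gamma_1\gamma_2}(o,E)$.

(iv) If $o_1'o_2'=o_1o_2\le1/\gamma$ and $o_1'+o_2'\le o_1+o_2$, then

$$B_\gamma(o_1',E)B_\gamma(o_2',E)\le B_\gamma(o_1,E)B_\gamma(o_2,E).$$

*Proof.* (i) In Lemma 2, write the odds of $f$ as $eo_1$ with $0\le e<1$, and let $E=R/\gamma$. Then

$$u-f=u\,\frac{1-e}{1+eo_1},\qquad v-g_\gamma(f)=v\,\frac{1-e/E}{1+\gamma eo_1}.$$

Hence $\lambda(u,v;\gamma)=(v/u)/B_\gamma(o_1,E)$. Multiply by the same identity for $(1-v,1-u)$.

(ii) $K_\gamma$ is non-decreasing, and $W_E(e)$ is non-increasing in $E$.

(iii) Let $e_2$ and $e_1$ attain the two maxima on the left, and put $e=\max(e_1,e_2)$. Since $0\le W_E\le1$, we have $W_E(e_1)W_E(e_2)\le W_E(e)$. Also,

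$$K_{\gamma_2}(e_2o)K_{\gamma_1}(\gamma_2e_1o)\le K_{\gamma_2}(eo)K_{\gamma_1}(\gamma_2eo)=K_{\gamma_1\gamma_2}(eo).$$

(iv) The hypotheses place $o_1'$ between $o_1$ and $o_2$. Let $e,d$ attain the two maxima on the left. Put $\Pi=ed\,o_1o_2$ and $S(o)=eo+d\,o_1o_2/o$. Then

$$K_\gamma(eo)K_\gamma(d\,o_1o_2/o)=\frac{1+\gamma S(o)+\gamma^2\Pi}{1+S(o)+\Pi}.$$

The right side is non-decreasing in $S$, because $(\gamma-1)(1-\gamma\Pi)\ge0$. Since $S$ is convex, $S(o_1')\le\max\{S(o_1),S(o_2)\}$. So $K_\gamma(eo_1')K_\gamma(do_2')$ is at most the larger of $K_\gamma(eo_1)K_\gamma(do_2)$ and $K_\gamma(eo_2)K_\gamma(do_1)$. Multiply by $W_E(e)W_E(d)$. ∎

*Proof of Theorem 3.* The assumptions are symmetric in exposure and outcome, so we may suppose that $\mathrm{Var}(A^*)\le\mathrm{Var}(Y^*)$.

*Step 1: comparing $L_A$ and $L_Y$.* Put

$$o_1=n_{10}/n_{00},\quad o_2=n_{01}/n_{11},\quad o_1'=n_{01}/n_{00},\quad o_2'=n_{10}/n_{11}.$$

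Both pairs have product $1/\theta^*$, and

$$n_{00}n_{11}(o_1+o_2-o_1'-o_2')=(n_{10}-n_{01})(n_{11}-n_{00})=\mathrm{Var}(Y^*)-\mathrm{Var}(A^*)\ge0.$$

Lemma 3(i) and (iv) give $L_A(\gamma)\le L_Y(\gamma)$ for all $1\le\gamma<\theta^*$.

*Step 2: the intermediate table.* Put $\gamma_1=\Gamma_A$, $\gamma_2=\Gamma_Y\Gamma_D$ and $m_{iy}=P(A^*=i,Y=y)$.

We use a simple fact. If a binary variable is constant in one of two non-empty groups, and its odds ratio with the grouping is bounded on both sides, then it takes the same constant value in the other group. Applied within strata of $A$, this shows that $m_{iy}=0$ would force $P(A^*=i)=0$. So all $m_{iy}$ are positive. Let $\bar\theta$ be the odds ratio of this table.

Given $Y=y$, the odds ratio between $A^*$ and $Y^*$ is at most $\gamma_2$. If the $(A,Y^*)$ table in that stratum has positive cells, this is Lemma 1 with $(Z,X,W)=(A,A^*,Y^*)$. Otherwise $Y^*$ is constant in the stratum, and the claim is trivial.

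Recoding the true variables $A$ and $Y$ changes neither the observed table nor the three odds ratio assumptions. For now, recode $Y$ so that $\bar\theta\ge1$, and then $A$ so that $\theta\ge1$.

*Step 3: error in the outcome.* Let $E=\theta^*/\Gamma>1$. Apply Theorem 2(b) with $Y$ as the mismeasured variable and $A^*$ as the grouping variable. This gives $\bar\theta\ge L_Y(\gamma_2)\ge\theta^*/\gamma_2$, and so $\bar\theta/\gamma_1\ge E$. By Step 1 and Lemma 3(i) and (ii),

$$\theta^*/\bar\theta\le\theta^*/L_A(\gamma_2)\le B_{\gamma_2}(o_1,E)\,B_{\gamma_2}(o_2,E).\tag{E6}$$

*Step 4: locating the intermediate table.* Put $\bar o_1=m_{10}/m_{00}$ and $\bar o_2=m_{01}/m_{11}$. We claim that $\bar o_1\le\gamma_2o_1$ and $\bar o_2\le\gamma_2o_2$.

Fix $y$ and let $c_{ij}=P(A^*=i,Y^*=j,Y=y)$. Step 2 gives $c_{11}c_{00}\le\gamma_2c_{10}c_{01}$. Since $m_{iy}=c_{i0}+c_{i1}$ and $\gamma_2\ge1$,

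$$m_{1y}c_{00}\le\gamma_2m_{0y}c_{10},\qquad m_{0y}c_{11}\le\gamma_2m_{1y}c_{01}.$$

Because $\bar\theta\ge1$, we have $\bar o_1\le m_{1y}/m_{0y}$ and $\bar o_2\le m_{0y}/m_{1y}$. Hence $\bar o_1c_{00}\le\gamma_2c_{10}$ and $\bar o_2c_{11}\le\gamma_2c_{01}$. Summing over $y$ proves the claim.

*Step 5: error in the exposure.* Since $\bar\theta>\gamma_1$, Theorem 2(b) applies to $(A,A^*,Y)$. With Lemma 3(i), (ii) and Step 4, it gives

$$\bar\theta/\theta\le B_{\gamma_1}(\bar o_1,\bar\theta/\gamma_1)\,B_{\gamma_1}(\bar o_2,\bar\theta/\gamma_1)\le B_{\gamma_1}(\gamma_2o_1,E)\,B_{\gamma_1}(\gamma_2o_2,E).\tag{E7}$$

Multiplying (E6) by (E7) and using Lemma 3(iii) and (i),

$$\theta^*/\theta\le B_\Gamma(o_1,E)\,B_\Gamma(o_2,E)=\theta^*/L_A(\Gamma).$$

*Step 6: direction and sharpness.* In the original coding, we have shown that $\max(\theta,1/\theta)\ge L_A(\Gamma)$. This proves the bound when $\theta\ge1$.

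Suppose instead that both covariances are non-negative. The covariance form of Theorem 2(b) gives $\bar\theta>1$ in Step 3, and then $\theta>1$ in Step 5, without any recoding. So the bound again holds.

Finally, take $Y^*=Y$ and the distribution from Theorem 2(a) that attains $L_A(\Gamma)$ with equality in (E1). It satisfies the assumptions with $(\Gamma_A,\Gamma_Y,\Gamma_D)=(\Gamma,1,1)$. It also has $\theta>1$ and positive covariances. ∎

*Proof of Corollary 3.* The odds ratio bound is trivial if $\theta^*\le\Gamma$. Otherwise it follows from Theorems 3 and 2(b).

For optimality, fix $\theta_0>1$. Give the true cells $(1,1)$, $(1,0)$ and $(0,1)$ probabilities $\theta_0\varepsilon^2$, $\varepsilon$ and $\varepsilon$, and allow no false positives. Let the odds of $A^*=1$ given $(A,Y)=(1,y)$ be $\varepsilon\Gamma_A^y$. Let the odds of $Y^*=1$ given $(A,Y)=(a,1)$ be $\varepsilon\Gamma_Y^a$. In the cell $(1,1)$, let $A^*$ and $Y^*$ have odds ratio $\Gamma_D$. As $\varepsilon\to0$, we have $n_{11}\sim\theta_0\Gamma\varepsilon^4$, $n_{10}\sim n_{01}\sim\varepsilon^2$ and $n_{00}\to1$. Hence $\theta\to\theta_0$ and $\theta^*/\theta\to\Gamma$.

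For the risk ratio, note that $\theta^*\ge\rho^*>\Gamma$. Steps 2 and 3 do not use the ordering of the variances to obtain $\bar\theta\ge\theta^*/\gamma_2$, and they give this without recoding when $\mathrm{Cov}(Y,Y^*)\ge0$. So the risk ratio $\bar\rho$ of the intermediate table exceeds 1. Since $g_{\gamma_2}(t)\le\gamma_2t$, Theorem 1(a) with $A^*$ as the exposure gives $\bar\rho\ge\rho^*/\gamma_2>\Gamma_A$. Corollary 2 then gives $\rho\ge\bar\rho/\Gamma_A\ge\rho^*/\Gamma$. ∎

*Proof of Theorem 4.* Reproducing $q_0^*$ requires $s_0'=s\in I$ and $f_0'=f(s)$. By (E1), $q_1^*$ is then at most

$$H(s)=q_1g_\alpha(s)+(1-q_1)g_\beta\{f(s)\}.$$

Since $g_\gamma'(t)=\gamma/\{1+(\gamma-1)t\}^2$, the derivative $H'(s)$ has the sign of the right side of (E2) minus its left side. This difference is strictly decreasing in $s$, so $s^\circ$ maximizes $H$ on $I$. This proves necessity.

Conversely, suppose that $c=q_1^*/H(s^\circ)\le1$. Take $s_0'=s^\circ$, $f_0'=f(s^\circ)$, $s_1'=c\,g_\alpha(s_0')$ and $f_1'=c\,g_\beta(f_0')$. These satisfy (E1) and reproduce the observed table. ∎

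**References**

1. Bross I. Misclassification in 2×2 tables. *Biometrics.* 1954;10:478–486.
2. Jurek AM, Greenland S, Maldonado G. How far from non-differential does exposure or disease misclassification have to be to bias measures of association away from the null? *Int J Epidemiol.* 2008;37:382–385.
3. Kristensen P. Bias from nondifferential but dependent misclassification of exposure and outcome. *Epidemiology.* 1992;3:210–215.
4. VanderWeele TJ, Li Y. Simple sensitivity analysis for differential measurement error. *Am J Epidemiol.* 2019;188:1823–1829. arXiv:1811.00638.
5. Smith LH, Mathur MB, VanderWeele TJ. Multiple-bias sensitivity analysis using bounds. *Epidemiology.* 2021;32:625–634. arXiv:2005.02908.
6. Drews CD, Greenland S. The impact of differential recall on the results of case-control studies. *Int J Epidemiol.* 1990;19:1107–1112.
7. VanderWeele TJ, Hernán MA. Results on differential and dependent measurement error of the exposure and the outcome using signed directed acyclic graphs. *Am J Epidemiol.* 2012;175:1303–1310.
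8. Imai K, Yamamoto T. Causal inference with differential measurement error: nonparametric identification and sensitivity analysis. *Am J Polit Sci.* 2010;54:543–560.
9. Finkelstein N, Adams R, Saria S, Shpitser I. Partial identifiability in discrete data with measurement error. 2020. arXiv:2012.12449.
10. Bong S, Lee K, Dominici F. Differential recall bias in estimating treatment effects in observational studies. *Biometrics.* 2024. arXiv:2307.02331.
11. Sjölander A. Sharp bounds for causal effects based on Ding and VanderWeele's sensitivity parameters. *J Causal Inference.* 2024. doi:10.1515/jci-2023-0019.
12. Zhong QY, Gelaye B, VanderWeele TJ, Sanchez SE, Williams MA. Causal model of the association of social support with antepartum depression: a marginal structural modeling approach. *Am J Epidemiol.* 2018;187:1871–1879.
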